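\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\eps{\varepsilon}
\def\rr{\vec{r}}
\def\kk{\vec{k}}
\def\jj{\vec{\jmath}}
\def\ee{\vec{e}}
\def\nn{\vec{\nu}}
\def\d{\mathrm{d}}
\begin{document}

\begin{center}
{\Large Breakdown of the $k^4$ Law in Phase Separation with Order-Parameter Dependent Mobility}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain exact results for the small-$k$ structure factor in phase separation with an order-parameter dependent mobility. Simulations have suggested that it follows the $k^4$ law of the Cahn-Hilliard (CH) equation, even when domains grow by surface diffusion. We prove that the mobility $1-\phi^2$ generates a term $A(t)k^2$ which is absent for the CH equation, with $A(t)>0$ at every time after a critical quench. The proof covers the lattice model at all times, and the continuum model for as long as it is regular. For pure surface diffusion, we construct solutions in which this term is of order one in scaled variables. Assuming dynamical scaling and short-ranged current correlations, we also derive a Green-Kubo formula for the $k^2$ coefficient of the scaling function. In two dimensions, it is positive unless the drift of every isolated domain is fixed by the other interfaces.
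\end{abstract}

\section{Introduction}

A binary mixture cooled suddenly into its coexistence region breaks up into domains of the two equilibrium phases, and these domains then coarsen \cite{bray}. At late times, the pattern is believed to be statistically self-similar. The structure factor of the order parameter then takes the form
\beq
S(k,t)=L(t)^d F(kL(t)), \label{scal}
\eeq
where $L(t)$ is the domain size and $d$ is the dimensionality. The growth law depends on how material is transported. Bulk diffusion, described by the Cahn-Hilliard (CH) equation or Model B, gives $L\sim t^{1/3}$. Diffusion along the interfaces, or Model S, gives $L\sim t^{1/4}$.

Few properties of $F$ are known analytically. One of them is the law $F(x)\sim x^4$ at small $x$, derived for Model B by Yeung, Furukawa and Tomita \cite{yeung,tomita}. Tomita traced it to the conservation of the centre of mass of the order parameter. Whether $F$ depends on the transport mechanism has been studied mainly by simulation. Following Lacasta et al.\ \cite{lac}, Puri, Bray and Lebowitz \cite{pbl} simulated a model whose mobility becomes very small inside the domains. They could not distinguish its scaling function from that of the CH equation, the $k^4$ law included, and suggested that a theory of $F$ need not describe bulk diffusion. The comparison was later repeated for kinetic Ising models \cite{gem}, and in three dimensions by Andrews et al.\ \cite{and}, who found some differences in the peak.

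The closest analytical work is that of De Luca et al.\ \cite{del}. They extended Tomita's argument, by scaling estimates, to active systems and to everywhere-positive variable mobilities. They again obtained the exponent 4, with a $k^2$ regime when thermal noise is added. Maire \cite{maire} has recently treated dynamics which conserve higher multipoles. None of these arguments treats growth by surface diffusion.

In this paper, we show that a variable mobility produces a $k^2$ term without any noise. We prove this for the quench studied in Ref.~\cite{pbl}, at all times. We then show that, for surface diffusion, the term is not a correction to scaling, and we find the exact condition for it to appear in $F$. Section 2 introduces the models and their total current. Section 3 contains our three theorems and their proofs. Section 4 summarises them and discusses what remains open.

\section{Models and Their Total Current}

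The order parameter $\phi(\rr,t)$ obeys
\beq
\p_t\phi=-\nabla\cdot\jj,\qquad \jj=-M(\phi)\nabla\mu,\qquad \mu=f'(\phi)-\nabla^2\phi . \label{model}
\eeq
The CH equation has $M=1$ and $f'=\phi^3-\phi$. The model of Ref.~\cite{pbl}, at a temperature $0<T<T_c$, has
\beq
M=1-\phi^2,\qquad f'=\Theta\tanh^{-1}\phi-(1+\Theta)\phi,\qquad \Theta=\frac{T}{T_c-T}. \label{pbl}
\eeq
We will also consider $M=1-\alpha\phi^2$ with either potential. Both potentials are even and have $f''(0)=-1$.

Following De Luca et al.\ \cite{del}, we split the current into a divergence and a remainder. The remainder can be made independent of $f$. Let $G'=M'f'$. Then $\jj=-\nabla(M\mu-G)-M'\nabla^2\phi\,\nabla\phi$, and direct differentiation gives
\[
\nabla\cdot\Big[M'\Big(\nabla\phi\otimes\nabla\phi-\tfrac12|\nabla\phi|^2\,{\bf 1}\Big)\Big]
=M'\nabla^2\phi\,\nabla\phi+\tfrac12M''|\nabla\phi|^2\nabla\phi .
\]
Therefore,
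\beq
\jj=\tfrac12M''|\nabla\phi|^2\nabla\phi-\nabla\cdot\Big[\Big(M\mu-G-\tfrac12M'|\nabla\phi|^2\Big){\bf 1}+M'\nabla\phi\otimes\nabla\phi\Big]. \label{ident}
\eeq
(The one-dimensional version is familiar from the thin-film equation.) The total current $\int\jj\,\d\rr$ of a localised disturbance is the rate of change of its dipole moment. By (\ref{ident}), it vanishes identically when $M$ is affine in $\phi$. For $M=1-\alpha\phi^2$, it equals $-\alpha\int|\nabla\phi|^2\nabla\phi\,\d\rr$.

Simulations use a lattice version of (\ref{model}). We take the nearest-neighbour discretisation on $\mathbb{Z}^d$ with continuous time, viz.,
\beq
\dot\phi_x=\sum_{y\sim x}\frac{M(\phi_x)+M(\phi_y)}{2}\,(\mu_y-\mu_x),\qquad
\mu_x=f'(\phi_x)-\kappa\sum_{y\sim x}(\phi_y-\phi_x). \label{latt}
\eeq
Here, $\kappa=(\Delta x)^{-2}$ is set by the mesh size, and time has been rescaled. The current from $x$ to $y$ is minus the corresponding term in the first sum. For $M=1-\phi^2$ and a localised disturbance, summation by parts gives the total current along a lattice direction $\ee$ as
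\beq
\tfrac12\sum_x\phi_x^2\,(\mu_{x+\ee}-\mu_{x-\ee}). \label{lattcur}
\eeq

Finally, as $T\to0$, formal asymptotics \cite{cen} reduces the late stages of (\ref{model})-(\ref{pbl}) to Mullins' law of surface diffusion \cite{mul}. We take this law as the definition of Model S. Thus $\phi=\pm1$, and the interface $\Gamma$ moves with normal velocity $\nabla_\Gamma^2H$. The normal $\nn$ points out of the phase $\phi=1$, and $H$ is the sum of the principal curvatures, positive for a ball of that phase. The current is $\jj=-2(\nabla_\Gamma H)\,\delta_\Gamma$. For a bounded domain $D$ of the phase $\phi=1$, the divergence theorem on $\p D$ gives
\beq
\frac{\d}{\d t}\int_D\rr\,\d\rr=-\oint_{\p D}\nabla_\Gamma H\,\d s=-\oint_{\p D}H^2\,\nn\,\d s . \label{drift}
\eeq
Hence an asymmetric domain can drift. As there is no current in the bulk, nothing in the equations requires another domain to compensate for this drift.

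\section{Analytical results}

\subsection{A critical quench}

We take the initial condition
\beq
\phi(\rr,0)=\sum_{n\in\mathbb{Z}^d}\xi_n\,g(\rr-n), \label{init}
\eeq
where the $\xi_n$ are independent and uniform on $[-b,b]$, with variance $v=b^2/3$. The real function $g$ has the symmetry of the cube. On the lattice, $g$ is nonzero and finitely supported, with $b\sum|g|<1$. A Kronecker delta gives the initial condition of Ref.~\cite{pbl}. In the continuum, the Fourier transform $\hat g$ is smooth, supported in $k<\pi$, and nonzero for small $k\neq0$. Continuum correlation functions are averaged over a unit cell. The means of $\phi$, $\mu$ and $\jj$ vanish by the symmetry $\phi\to-\phi$.

For any conserved dynamics, the structure factor retains some memory of (\ref{init}). To separate this off, define
\[
R(\kk,t)=v^{-1}\int\d\rr\;e^{-i\kk\cdot\rr}\la\phi(\rr,t)\,\xi_0\ra ,
\]
with a sum in place of the integral on the lattice. Then $vR^2$ is the spectral density of the part of $\phi$ which is linear in $\xi$. Where $\hat g\ne0$, it equals $S(\kk;t,0)^2/S(\kk,0)$, with $S(\kk;t,0)$ the two-time structure factor.

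We call the continuum problem \emph{regular up to time $t$} if every $\xi$ gives a classical solution on $[0,t]$ with two properties. Each spatial derivative is bounded uniformly in $\xi$, and $\phi$ stays in a fixed compact interval on which $f$ is smooth and $M>0$. Standard local theory ensures this for any given $t$ if $b$ is small enough. No such condition is needed on the lattice.

\medskip\noindent
{\bf Theorem 1.} {\it Let $d\ge1$ and $t>0$. Consider either the lattice model (\ref{latt}) with (\ref{pbl}), for any $\Theta,\kappa>0$, or the continuum model (\ref{model}) with $M=1-\alpha\phi^2$, $\alpha\neq0$, regular up to time $t$. Then, as $k\to0$,
\beq
S(\kk,t)=vR(\kk,t)^2+A(t)\,k^2+O(k^4),\qquad A(t)>0. \label{main}
\eeq
For the CH equation, on the lattice or in the regular continuum case, the same expansion holds with $A(t)=0$.

In particular, if $S(\kk,0)=O(k^4)$, then $S(\kk,t)=O(k^4)$ for the CH equation, whereas $S(\kk,t)=A(t)k^2+O(k^4)$ for the variable mobility.}

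\medskip
We will identify $A(t)$ as the variance per unit volume of the time-integrated total current. If it vanished, there would be a conservation law for all localised disturbances. We will then show that weak disturbances violate this law. Constants may depend on $t$, but not on $\xi$.

\medskip\noindent
{\it Step 1: The lattice solution exists for all times.} The right-hand side of (\ref{latt}) is locally Lipschitz in the supremum norm. It therefore suffices to keep $\phi$ in a compact subset of the domain of $f$ on each finite time interval.

For (\ref{pbl}), put $\zeta=\tanh^{-1}\phi$, $Z=\sup_x|\zeta_x|$ and $K=2(1+\Theta+4d\kappa)/\Theta$. Then
\[
\mu_y-\mu_x\le\Theta\,(\zeta_y-\zeta_x+K).
\]
Suppose that $\zeta_x\ge K$. A neighbour $y$ can increase $\phi_x$ only if $\zeta_y>\zeta_x-K\geq0$. In that case, $M(\phi_y)=\mathrm{sech}^2\zeta_y\le e^{2K}M(\phi_x)$, and $\zeta_y-\zeta_x+K\le Z$. Since $\dot\zeta_x=\dot\phi_x/M(\phi_x)$, we obtain $\dot\zeta_x\le2d\Theta e^{2K}Z$. The same argument applies to $-\zeta$, so Gronwall's inequality gives
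\[
Z(t)\le\max\{Z(0),K\}\,\exp(2d\Theta e^{2K}t).
\]

For the CH equation, the nonlinear term has the form $\sum_{y\sim x}c_{xy}(\phi_y-\phi_x)$ with $c_{xy}=\phi_x^2+\phi_x\phi_y+\phi_y^2\ge0$. It cannot increase the supremum norm. The other terms are linear, so the norm grows at most exponentially.

\medskip\noindent
{\it Step 2: The dependence on $\xi$ is local.} Let $X$ be $\phi$, $\mu$, $\jj$ or one of their spatial derivatives, at any time up to $t$. We claim that, for every $N$,
\beq
|X(\rr;\xi)-X(\rr;\xi')|\le C_N\sup_n\frac{|\xi_n-\xi'_n|}{(1+|\rr-n|)^{N}} . \label{loc}
\eeq
Let $w$ be the difference of the two solutions. On the lattice, Step 1 gives $|\dot w_x|\le C\sum_{|y-x|\le2}|w_y|$. Gronwall's inequality for $\sup_x(1+|x-\rr|)^{-N}|w_x|$ then gives (\ref{loc}).

In the continuum, $w$ solves a linear equation
\[
\p_tw=-M(\phi)\nabla^4w+\mbox{(terms of lower order in $w$)},
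\]
with smooth bounded coefficients and $M$ bounded away from zero. The product of $w$ and the weight $(1+|\,\cdot-\rr|^2)^{-N/2}$ solves an equation of the same kind, with bounds independent of $\rr$. For such uniformly parabolic Cauchy problems, each H\"older norm of sufficiently high order of a bounded solution is at most a constant times the same norm of its initial value \cite{eid}. As $g$ and its derivatives decay rapidly, (\ref{loc}) follows.

\medskip\noindent
{\it Step 3: The small-$k$ expansion.} Consider two of the above fields at points a distance $r$ apart. In each, set to zero all the $\xi_n$ farther than $r/3$ from its own point. This makes the two independent and, by (\ref{loc}), changes each by $O(r^{-N})$. Thus all covariances decay faster than any power, and all spectral densities are smooth.

Let $\vec I=\int_0^t\jj\,\d t'$ have spectral density $C^I_{\beta\gamma}(\kk)$. Cubic symmetry gives $C^I_{\beta\gamma}(0)=A(t)\delta_{\beta\gamma}$, which defines $A(t)\geq0$. The increment $\phi(t)-\phi(0)=-\nabla\cdot\vec I$ has the smooth, even spectral density
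\beq
S_\delta(\kk)=\sum_{\beta,\gamma}k_\beta k_\gamma C^I_{\beta\gamma}(\kk)=A(t)k^2+O(k^4). \label{incr}
\eeq
On the lattice, the factors $k_\beta$ and $k_\gamma$ are replaced by $i(e^{-ik_\beta}-1)$ and the complex conjugate of its analogue for $\gamma$. The last equality is unaffected. For the CH equation, $\vec I=-\nabla\int_0^t\mu\,\d t'$, so $A(t)=0$.

Now subtract from $\phi(t)$ its orthogonal projection on the linear span of the $\xi_n$. Since $\phi(0)$ lies in this span, the increment has the same remainder as $\phi(t)$. Hence
\[
S-vR^2=S_\delta-v(R-\hat g)^2 .
\]
The function $R-\hat g$ is real, smooth and even. It vanishes at $k=0$ because the increment is a divergence, so it is $O(k^2)$. This proves the expansion in (\ref{main}). If $S(\kk,0)=v\hat g^2=O(k^4)$, then $R=O(k^2)$, and the memory term is $O(k^4)$. It remains to show that $A(t)>0$ for the variable mobility.

\medskip\noindent
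{\it Step 4: $A(t)=0$ implies a conservation law.} Let $X_n$ be the integral of $\ee\cdot\vec I$ over the unit cell at $n$, or its value on the bond $(n,n+\ee)$ of the lattice. For a cube $V$, put $Y_V=\sum_{n\in V}X_n$. Then $A(t)=\lim\la Y_V^2\ra/|V|$ as $V\uparrow\mathbb{Z}^d$. We bound this from below by a projection argument of the kind used by Wehr and Aizenman \cite{wa}.

For a fixed cube $B$, define
\[
U_B(\xi_B)=\sum_n\la X_n\,|\,\xi_B\ra ,
\]
where the average is conditional on the variables in $B$. By (\ref{loc}) and $\la X_n\ra=0$, the $n$th term is $O((1+\mathrm{dist}(n,B))^{-N})$. Thus the series converges uniformly and $U_B$ is continuous.

Tile $V$ by translates $B'$ of $B$. The variables $\la Y_V|\xi_{B'}\ra$ are projections of $Y_V$ on mutually orthogonal subspaces. If $B'$ is at a distance $\ell$ from the boundary of $V$, its projection differs from $U_{B'}$ by $O((1+\ell)^{d-N})$. Bessel's inequality therefore gives
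\[
A(t)\ge\la U_B^2\ra/|B| .
\]
If $A(t)=0$, continuity forces $U_B=0$ on all of $[-b,b]^B$, for every $B$.

Now fix a finitely supported $\xi$, and let $B$ contain its support. Let $\xi^{\rm out}$ be random outside $B$ and zero inside. Then
\[
0=U_B(\xi)-U_B(0)=\sum_n\la X_n(\xi+\xi^{\rm out})-X_n(\xi^{\rm out})\ra .
\]
By (\ref{loc}), the terms have a summable bound independent of $B$. As $B\uparrow\mathbb{Z}^d$, they tend to $X_n(\xi)-X_n(0)=X_n(\xi)$. Thus $A(t)=0$ implies that
\beq
\sum_nX_n(\xi)=0\quad\mbox{for every finitely supported }\xi. \label{cons}
\eeq

\medskip\noindent
{\it Step 5: The conservation law is false.} Take $\xi=\eps\eta$, with $\eta$ real and finitely supported. By (\ref{loc}) with $\xi'=0$, $\phi$ and its derivatives are $O(\eps(1+r)^{-N})$. Inserting this bound in the nonlinear terms shows that $\phi=\eps u+O(\eps^2(1+r)^{-N})$, and likewise for the derivatives. Here $u$ solves the linearised equation, so that
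\[
\hat u(\vec p,t')=e^{\omega(\vec p)t'}\,\hat g(\vec p)\,\hat\eta(\vec p).
\]
In the continuum, $\omega=p^2-p^4$. On the lattice, $\omega=\lambda(1-\kappa\lambda)$ with $\lambda(\vec p)=2\sum_\beta(1-\cos p_\beta)$.

We substitute this in the total current, given by (\ref{ident}) or (\ref{lattcur}), and symmetrise. The result is
\beq
\sum_nX_n(\eps\eta)=\frac{i\eps^3}{3}\int\frac{\d\vec p_1\,\d\vec p_2}{(2\pi)^{2d}}\;W\,E\,\prod_{l=1}^3\hat g(\vec p_l)\hat\eta(\vec p_l)+O(\eps^4), \label{cubic}
\eeq
where $\vec p_1+\vec p_2+\vec p_3=0$ and
\[
E=\int_0^t\exp\Big[t'\sum_l\omega(\vec p_l)\Big]\d t'>0 .
\]
In the continuum and on the lattice, respectively,
\beq
W=\alpha\sum_lp_l^2\,(\vec p_l\cdot\ee),\qquad
W=\sum_l\,[\kappa\lambda(\vec p_l)-1]\sin(\vec p_l\cdot\ee). \label{vertex}
\eeq

If (\ref{cons}) held, the cubic form in (\ref{cubic}) would vanish for all $\eta$. By polarisation, so would the associated symmetric trilinear form. Take its arguments to be Kronecker deltas at $n_1$, $n_2$ and $0$. We find that every Fourier coefficient of the continuous function $WE\prod_l\hat g(\vec p_l)$ on $[-\pi,\pi]^{2d}$ is zero. This function would then vanish identically.

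Now set $\vec p_1=\vec p_2=q\ee$. In the continuum, $W=-6\alpha q^3$ and $\prod_l\hat g\ne0$ for small $q\ne0$, which is a contradiction. On the lattice, $\hat g$ is a nonzero trigonometric polynomial, so $\prod_l\hat g\neq0$ on a dense set, and $W$ itself would have to vanish identically. However,
\[
W=2(2\kappa-1)\ \mbox{ at }q=\frac{\pi}{2},\qquad W=\frac{3\sqrt3}{2}(3\kappa-1)\ \mbox{ at }q=\frac{2\pi}{3},
\]
and these cannot both be zero. Hence $A(t)>0$. \hfill$\Box$

\subsection{Surface diffusion}

Theorem 1 does not compare $A(t)$ with $L^{d+2}$, which is the size it must have to appear in (\ref{scal}). We now turn to Model S, which has no microscopic length, and show that the $k^2$ term does occur at this order.

Consider any statistically homogeneous solution of Model S on some time interval, for $d\ge2$. Suppose that it contains a homogeneous family of \emph{islands} with number density $\rho>0$. By this we mean smooth domains $D_i(t)$ of the phase $\phi=1$, each of which stays in a ball centred at its initial centroid $\vec z_i$. The balls are disjoint, have bounded radii, and meet no other interface. The rest of the pattern is arbitrary. Let
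\[
\vec P_i(t)=\int_{D_i(t)}(\rr-\vec z_i)\,\d\rr ,\qquad \vec P_i(0)=0.
\]

\medskip\noindent
{\bf Theorem 2.} {\it (i) Rotate the islands about the points $\vec z_i$, independently and uniformly. The result is again a solution of Model S, and its structure factor satisfies
\beq
S(\kk,t)\ge\frac{4\rho}{d}\,\la|\vec P(t)|^2\ra\,k^2-O(k^4), \label{isl}
\eeq
where the average is over the islands.

(ii) In $d=2$, there are global smooth solutions with equal areas of the two phases, depending on a small shape parameter $\eps\neq0$, for which $S(\kk,0)\sim k^4$ while, for each fixed $t>0$,}
\beq
S(\kk,t)=\frac{4\pi}{49}\,\eps^4\,(1-e^{-84t})^2\,[1+O(\eps)]\;k^2+O(k^4). \label{ex}
\eeq

\medskip
To prove (i), note that the law of motion is local on $\Gamma$ and invariant under rotations. The rotated pattern is therefore a solution. Let $\hat D_i(\kk)=\int_{D_i}e^{-i\kk\cdot(\rr-\vec z_i)}\d\rr$, and let $Q$ denote the random rotation. Split $\phi$ into its average over the rotations and a fluctuation. The two parts are uncorrelated, and the fluctuations of different islands are conditionally independent. As in the theory of randomly displaced lattices \cite{gab}, this gives
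\beq
S(\kk,t)=S_{\rm av}(\kk,t)+4\rho\,\la\mathrm{Var}_Q\,\hat D(Q\kk)\ra , \label{split}
\eeq
where $S_{\rm av}\ge0$ is the spectrum of the averaged pattern. The real part of $\hat D$ is $|D|+O(k^2)$ and its imaginary part is $-\kk\cdot\vec P+O(k^3)$. The variance is thus $|\vec P|^2k^2/d+O(k^4)$, which proves (\ref{isl}).

For (ii), take the convex domain $D$ with support function
\[
1+\eps(\cos2\theta+\cos3\theta),
\]
where $\nn=(\cos\theta,\sin\theta)$. We use the following result of Escher, Mayer and Simonett \cite{ems}. Surface diffusion defines a smooth semiflow on curves of H\"older class $C^{2+\gamma}$ (in the little H\"older sense), and a curve sufficiently near a circle in this norm evolves for all time and stays near that circle.

The radius of curvature $\varrho(\theta,t)=1/H$ can therefore be expanded in $\eps$. In the linearised flow about the unit circle, the $n$th harmonic decays at the rate $n^2(n^2-1)$. Hence
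\[
1-\varrho=\eps\,(3e^{-12t}\cos2\theta+8e^{-72t}\cos3\theta)+O(\eps^2).
\]
We have $\d s=\varrho\,\d\theta$ and $1/\varrho=2-\varrho+(1-\varrho)^2/\varrho$. Moreover, $\oint\nn\,\d\theta=\oint\nn\varrho\,\d\theta=0$. With $\ee=(1,0)$, Eq.~(\ref{drift}) becomes
\[
\frac{\d\vec P}{\d t}=-\oint\frac{(1-\varrho)^2}{\varrho}\,\nn\,\d\theta=-24\pi\eps^2e^{-84t}\,\ee+O(\eps^3),
\]
so that
\[
\vec P(t)=-\frac{2\pi}{7}\,\eps^2(1-e^{-84t})\,\ee+O(\eps^3).
\]

Place independently rotated copies of $D$ with their centroids on a randomly shifted square lattice of density $\rho=1/(2|D|)$. The two phases then have equal areas. The lattice spacing is $\sqrt{2\pi}+O(\eps^2)>2$, so the islands never meet. The averaged pattern is periodic with zero mean, and $S_{\rm av}$ vanishes near $k=0$. By (\ref{split}), the coefficient of $k^2$ is $|\vec P|^2/|D|$, which gives (\ref{ex}). At $t=0$, we have $\vec P=0$. The leading term is then a nonzero multiple of $k^4$, because the second moments of $D$ are anisotropic at order $\eps$. \hfill$\Box$

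\medskip
If lengths are multiplied by $L$ and times by $L^4$, a solution of Model S remains a solution, and $S(k,t)$ becomes $L^dS(kL,t/L^4)$. The coefficient of $(kL)^2$ in (\ref{isl}) and (\ref{ex}) thus does not decrease with the domain size. By contrast, bulk diffusion gives $\phi(t)-\phi(0)=\nabla^2\int_0^t\mu\,\d t'$. It cannot generate a $k^2$ term from the same initial pattern as long as $\mu$ has a bounded spectral density.

\subsection{The scaling function}

We now consider a state which is exactly self-similar, with $z=4$ for Model S and $z=3$ for Model B. The current is a random measure with finite local second moments. We make the two assumptions which also underlie the derivations of the $k^4$ law \cite{yeung,tomita,del}, viz., scaling and short-ranged correlations.

\begin{itemize}
\item[(H1)] The state is statistically homogeneous and isotropic (reflections included), with $\la\phi\ra=0$. Its distribution is unchanged when $\phi$ and $\jj$ are replaced by $\phi(\ell\rr,\ell^zt)$ and $\ell^{z-1}\jj(\ell\rr,\ell^zt)$. Thus (\ref{scal}) holds with $L=t^{1/z}$, and we take $F$ to be bounded.
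\item[(H2)] The current has a two-time spectral density $C_{\beta\gamma}(\kk;t,t')$ which is continuous in all its arguments. At $t=t'=1$, it is bounded, and twice differentiable at $k=0$.
\end{itemize}

Put $h=(d+2)/2z$. By (H1),
\beq
C(\kk;t,t)=t^{2h-2}\,C(\kk t^{1/z};1,1),\qquad
C_{\beta\gamma}(0;t,t')=\delta_{\beta\gamma}\,(tt')^{h-1}\,c\big(\ln(t/t')\big). \label{cscal}
\eeq
The function $c$ is continuous and positive-definite. By Bochner's theorem, $c(\tau)=\int e^{i\omega\tau}\sigma(\d\omega)$ for a symmetric measure $\sigma\ge0$, whose total mass is
\beq
\chi=c(0)=\lim_{V\uparrow\mathbb{R}^d}\frac{1}{d\,|V|}\Big\la\Big|\int_V\jj(\rr,1)\,\d\rr\Big|^2\Big\ra . \label{chi}
\eeq
For Model S, $\jj$ is determined by the curvature of the interfaces, so $\chi$ is a property of the pattern at a single time.

\medskip\noindent
{\bf Theorem 3.} {\it Assume (H1) and (H2).

(i) As $x\to0$, $F(x)=ax^2+o(x^2)$, where
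\beq
a=\frac1h\int_0^\infty e^{-h\tau}c(\tau)\,\d\tau=\int\frac{\sigma(\d\omega)}{h^2+\omega^2}. \label{gk}
\eeq
In particular, $a>0$ if and only if $\chi>0$.

(ii) If $\chi=0$, then $F(x)=O(x^4)$. This is the case for Model B whenever $\mu$ has a bounded spectral density.

(iii) If $d=2$ and $\chi=0$, then the total current in any disc is almost surely determined by the current outside it.}

\medskip
For (i), we start from $\phi(1)-\phi(t_0)=-\nabla\cdot\int_{t_0}^1\jj\,\d t$. The spectral density of $\phi(t_0)$ is at most $t_0^{d/z}\sup F$, which vanishes as $t_0\to0$. By the Schwarz inequality and (\ref{cscal}), $|C_{\beta\gamma}(\kk;t,t')|$ is at most a constant times $(tt')^{h-1}$. This bound is integrable since $h>0$. We may therefore let $t_0\to0$, and obtain
\beq
F(x)=\int_0^1\!\!\int_0^1\sum_{\beta,\gamma}x_\beta x_\gamma\,C_{\beta\gamma}(\vec x;t,t')\,\d t\,\d t' . \label{Fx}
\eeq
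Dominated convergence now gives
\[
\lim_{x\to0}\frac{F(x)}{x^2}=\int\Big|\int_0^1t^{h-1+i\omega}\,\d t\Big|^2\sigma(\d\omega)=\int\frac{\sigma(\d\omega)}{h^2+\omega^2}.
\]
The other form in (\ref{gk}) follows from $\int_0^\infty e^{-h\tau}\cos\omega\tau\,\d\tau=h/(h^2+\omega^2)$. The integrand is strictly positive, so $a=0$ exactly when $\sigma=0$.

For (ii), note that $\mathrm{tr}\,C(\kk;1,1)$ is even and bounded, and equals $d\chi$ at $k=0$. If $\chi=0$, (H2) gives a constant $K$ such that
\beq
\mathrm{tr}\,C(\kk;1,1)\le Kk^2\quad\mbox{for all }\kk. \label{k2}
\eeq
By (\ref{cscal}), the integrand in (\ref{Fx}) is then at most $Kx^4(tt')^{h-1+1/z}$ in modulus, and $F=O(x^4)$. For Model B, $\jj=-\nabla\mu$ gives (\ref{k2}) directly. This is Yeung's argument \cite{yeung}.

For (iii), we use the test-function method of Ghosh, Peres and Lebowitz \cite{rig}. Let $B$ be the disc $r\le r_0$. Let $\psi_n$ equal $1$ on $B$, equal $1-n^{-1}\ln(r/r_0)$ for $r_0<r<r_0e^n$, and vanish beyond. Isotropy gives $\la\jj\ra=0$, so (\ref{k2}) implies that
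\[
\Big\la\Big|\int\psi_n\,\jj\,\d\rr\Big|^2\Big\ra\le K\int|\nabla\psi_n|^2\,\d\rr=\frac{2\pi K}{n}.
\]
Consequently, in mean square, and almost surely along a subsequence,
\beq
\int_B\jj\,\d\rr=-\lim_{n\to\infty}\int_{\mathbb{R}^2\setminus B}\psi_n\,\jj\,\d\rr . \label{screen}
\eeq
The right-hand side involves only the exterior of $B$. \hfill$\Box$

\medskip
Eq.~(\ref{screen}) is a sum rule of perfect screening. In Model B, it is enforced by the backflow through the bulk. In Model S, if $B$ contains a single island, the left-hand side is $-2\oint H^2\nn\,\d s$ by (\ref{drift}). The sum rule then requires the drift of this island to be cancelled exactly by the currents on other interfaces, although these do not interact with it.

Thus, in $d=2$ and under (H1)-(H2), the two models have different scaling functions as soon as the drift of an island in Model S has any randomness left when the exterior is given. The ratio of the two functions then diverges at least as fast as $x^{-2}$ for $x\to0$.

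\section{Summary and Discussion}

We have shown that the small-$k$ structure factor is sensitive to the mobility. For the model and initial condition of Ref.~\cite{pbl}, discretised as in (\ref{latt}), the dynamics generates a strictly positive $k^2$ term at every time, every subcritical temperature and every mesh size. The CH equation generates no such term. For pure surface diffusion, a pattern obeying the $k^4$ law can acquire a $k^2$ term of order one in scaled variables. In a self-similar state, the coefficient is given by (\ref{gk}). The $k^4$ law is therefore a consequence of the gradient form of the bulk current, and it does not follow from the conservation of the order parameter alone.

The lattice part of Theorem 1 and the solutions in Theorem 2(ii) involve no unproved assumptions. They do not, however, determine the limit $t\to\infty$ after a quench. For that limit, we have assumed (H1)-(H2), and we have not proved that $\chi>0$ in the state which Model S actually reaches. We expect this to be so, since the alternative is the exact screening rule (\ref{screen}). The question can be tested by measuring (\ref{chi}) on snapshots of the interfaces, without resolving the smallest wavevectors of $S(k,t)$.

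Two heuristic remarks connect these results with earlier work. Firstly, the continuum vertex in (\ref{vertex}) vanishes when the three wavevectors have equal length. This suggests that $A(t)$ is small for patterns whose spectrum is a narrow ring, so that the two scaling functions may be close except at small $k$. Puri et al.\ \cite{pbl} did find that their first two nonzero wavevectors departed from the CH curve, and attributed this to the finite size of the system. That is where a $k^2$ term would first be seen, though we cannot tell whether it was the cause. (They also replaced $\phi$ by its sign before computing $S$. Theorem 1 concerns $\phi$ itself, and the distinction disappears in Theorems 2 and 3.)

Secondly, at any $T>0$, bulk diffusion takes over once $L$ exceeds a crossover length $L_c$. The surface current is then weaker than the bulk current by a factor $L_c/L$. Since (\ref{gk}) is quadratic in the current, we expect an effective coefficient $a\sim(L_c/L)^2$, and a $k^2$ regime confined to $kL\lesssim L_c/L$. This agrees with the asymptotic exponent 4 found by De Luca et al.\ \cite{del} for positive mobilities. Model S is the limit $L_c\to\infty$, in which there is no such suppression.

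\end{document}
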